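\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\textwidth=\paperwidth \advance\textwidth by-2in
\calclayout

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\sign{\operatorname{sign}}
\def\Ker{\operatorname{Ker}}
\def\Tor{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Signatures of covers and groups of concordant links]
{Signatures of Covers and the Groups in a Link Concordance Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Signatures of finite covers, taken modulo bounded errors, are used to
compare the groups of concordant links. We show that every finitely
generated parafree group of rank $m\ge2$ which is normally generated by
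$m$ elements is the smallest residually nilpotent link group quotient in
some concordance class, in every odd dimension. This determines exactly
when all homology boundary links with one pattern are concordant to
links with another. We also show that for every $k$ there are links
which become homology boundary links when $k$ components are added, but
are not concordant to any link for which fewer components suffice.
\end{abstract}

\maketitle

\section{Introduction}

An $m$-component link $L$ of $(2q-1)$-spheres in $S^{2q+1}$ is a
\emph{homology boundary link} if its group $\pi_L$ maps onto the free
group $F$ of rank~$m$. The images $r=(r_1,\ldots,r_m)$ of meridians
normally generate $F$, and such a tuple is called a
\emph{pattern}~\cite{CL}. Cochran and Orr~\cite{CO} found homology
boundary links which are not concordant to boundary links. Cha and
Ko~\cite[Theorem~1.1]{CK} computed signatures of covering links and
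proved that no finite collection of patterns suffices to represent all
concordance classes of homology boundary links. Their motivation was the
question whether every link, with vanishing $\bar\mu$-invariants if
$q=1$, is concordant to a homology boundary link.

For classical links this question was recently settled by Ionin, Ivanov,
Kuzminskiy and Mikhailov. They proved that a link in $S^3$ has vanishing
$\bar\mu$-invariants if and only if it is concordant to a \emph{sublink}
of a homology boundary link, and they constructed such a sublink which
is not concordant to a homology boundary
link~\cite[Theorems F and~G]{IIKM}. These results leave two problems.
One is to say exactly which changes of pattern can always be achieved by
a concordance. The other is to decide whether the number of components
that have to be added can be bounded.

We solve both problems, for all $m\ge2$ and $q\ge1$, by means of a
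theorem about groups. Write $J_\omega$ for the intersection of the lower
central series of a group~$J$. The group $J$ is \emph{parafree of rank
$m$} if $J_\omega=1$ and $J$ has the same lower central quotients
as~$F$. By a \emph{marked parafree group} we mean a finitely generated
parafree group of rank $m$ with an ordered set of $m$ conjugacy classes
which generate it. If $q>1$, or if the $\bar\mu$-invariants vanish, then
$$
\Pi(L)=\pi_L/(\pi_L)_\omega
$$
is such a group, marked by the meridians. A pattern is a marking of~$F$.
We write $G\preceq H$ if there is a homomorphism $G\to H$ preserving the
markings. Such a homomorphism is necessarily injective. A ribbon
construction shows that whenever $\Pi(L)\preceq H$, the group $H$ occurs
for a link concordant to $L$. Our main result is that for suitable $L$
no other group occurs.

In Section~\ref{sec:sig} we tie knots into a ribbon link along finitely
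many curves and study a concordance from the resulting link to an
arbitrary link $L'$. The signatures of finite $p$-covers that we use go
back to Levine~\cite{L2}, and were developed by Friedl~\cite{Fr} and
Cha~\cite{Ch}. The new point is to allow representations which violate
each relation by a matrix of bounded rank. They can be deformed without
affecting $L'$, and this restricts the curves. In Section~\ref{sec:der}
we show that a well chosen finite set of curves controls the whole
group. The argument is modelled on Serre's criterion for a group acting
on a tree to have a fixed point~\cite[I.6.5]{Se}.

The closest earlier work is \cite[Theorem~G]{IIKM}. There too a ribbon
link is infected, and finite covers are used to constrain finitely many
words; a trace argument then excludes noncyclic free quotients. We also
use two algebraic results of that preprint, which are stated where they
are needed. Theorem~\ref{thm:pattern} and the case $k=1$ of
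Theorem~\ref{thm:sublink} do not depend on them, as explained at the end
of the paper.

The following theorems are proved in Section~\ref{sec:app}. In all of
them $m\ge2$ and $q\ge1$ are arbitrary, and the links lie in $S^{2q+1}$.
The links and concordances we construct are smooth, while the
obstructions apply to locally flat topological ones.

\begin{thm}\label{thm:main}
For every marked parafree group $G$ of rank $m$, there exist infinitely
many pairwise non-concordant links $L$ with $\Pi(L)\cong G$ and the
following property. A marked parafree group $H$ is isomorphic to
$\Pi(L')$ for some link $L'$ concordant to $L$ if and only if
$G\preceq H$.
\end{thm}

\begin{thm}\label{thm:pattern}
For every pattern $r$, there exist infinitely many pairwise
non-concordant homology boundary links $L$ with pattern $r$ and the
following property. The link $L$ is concordant to a homology boundary
link admitting a pattern $r'$ if and only if some endomorphism of $F$
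sends each $r_i$ to a conjugate of~$r'_i$.
\end{thm}

\begin{thm}\label{thm:sublink}
For every $k\ge1$, there exist infinitely many pairwise non-concordant
$m$-component links which are sublinks of homology boundary links with
$m+k$ components, but are not concordant to a sublink of any homology
boundary link with fewer than $m+k$ components.
\end{thm}

We will see that, given a finite collection of patterns, the links of
Theorem~\ref{thm:pattern} avoid the collection for all but finitely many
$r$ up to equivalence. This contains the theorem of Cha and Ko. The case
$q=k=1$, $m=2$ of Theorem~\ref{thm:sublink} recovers the existence
statement of \cite[Theorem~G(iii)]{IIKM}.

\section{Signatures of covers modulo bounded errors}\label{sec:sig}

In this section we construct the links and extract from their signatures
a condition on derivations. Links are ordered and oriented. We denote by
$E_L$ the exterior of $L$, by $M_L$ the result of surgery on $L$ (with
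zero framing if $q=1$), and by $\Omega_*$ oriented topological bordism.
We fix the prime $p=5$. The symbols $\Z_p$ and $\Q_p$ stand for the
$p$-adic integers and numbers.

By Stallings' theorem~\cite{St}, a homomorphism which is bijective on
$H_1$ and surjective on $H_2$ induces isomorphisms on all lower central
quotients. If both groups have the lower central quotients of $F$, then
surjectivity on $H_1$ is enough, since finitely generated nilpotent
groups are Hopfian. The first result we take from \cite{IIKM} is
Corollary~B.2 there:
\begin{equation}\label{eq:parafree}
\parbox{.85\textwidth}{a finitely generated parafree group has a finite
classifying space, and its integral homology vanishes in degrees at
least two.}
\end{equation}

We start with a standard ribbon construction; compare~\cite{CL}.

\begin{lem}\label{lem:ribbon}
Let $L_0$ be a smooth link with meridians $x_1,\ldots,x_m$, and let
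$$
\pi^+=\langle\, \pi_{L_0}, z_1,\ldots,z_k \mid
z_j=w_jx_{i(j)}w_j^{-1},\ 1\le j\le k \,\rangle,
$$
where $w_j\in\pi_{L_0}*\langle z_1,\ldots,z_k\rangle$.
\begin{enumerate}
\item There is a concordance from $L_0$ to a link $L_1$ whose exterior
is obtained from $E_{L_0}\times[0,1]$ by attaching $1$- and $2$-handles
according to this presentation. If $S\subset E_{L_1}$ is the union of
the $k$ belt spheres of the $2$-handles, then $\pi_1(E_{L_1}-S)$ maps
onto $\pi_{L_0}*\langle z_1,\ldots,z_k\rangle$. In particular
$\pi_{L_1}$ maps onto $\pi^+$.
\item Let $\psi$ be a homomorphism from $\pi_{L_0}$ to a finitely
generated group which is normally generated by the $\psi(x_i)$. Then the
presentation can be chosen so that $\psi$ extends to an epimorphism
defined on~$\pi^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Attach $k$ $1$-handles. Represent the $j$-th relator by the band sum of
a standard circle through the $j$-th $1$-handle and a small meridian
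circle, the band following $w_j$, and attach $2$-handles along these
curves. When the tubular neighborhood of $L_0\times[0,1]$ is glued back,
the small circles bound disjoint disks and the bands can be retracted.
So the handles cancel, and we obtain a concordance in
$S^{2q+1}\times[0,1]$. The space $E_{L_1}-S$ is the complement of the
attaching circles in $E_{L_0}\#k(S^1\times S^{2q})$, so surjectivity
follows by general position.

For (2), choose finitely many conjugates
$y_j=g_j\psi(x_{i(j)})g_j^{-1}$ which generate the target. Write
$g_j=w_j(y_1,\ldots,y_k)$ and send $z_j$ to~$y_j$.
\end{proof}

When $L_0$ is the trivial link, $\pi^+$ has the form
\begin{equation}\label{eq:pres}
G_0=\langle\, x_1,\ldots,x_m,z_1,\ldots,z_k \mid
z_j=w_jx_{i(j)}w_j^{-1},\ 1\le j\le k \,\rangle.
\end{equation}
The presentation complex has the homology of a wedge of $m$ circles.
Hence $G=G_0/(G_0)_\omega$ is a parafree group marked by the $x_i$. By
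Lemma~\ref{lem:ribbon}(2), every marked parafree group arises in this
way. Fix such a presentation, and let $R=L_1$ be the corresponding
ribbon link. It has a slice disk exterior $V$, with $\partial V=M_R$,
which is homotopy equivalent to the presentation complex.

Next we choose knots. For an even integer $n>0$ put
$$
A=\begin{bmatrix}1&1\\0&n^2\end{bmatrix}\quad(q\text{ odd}),\qquad
A=\begin{bmatrix}nI&I\\0&\Theta\end{bmatrix},\quad
\Theta=\begin{bmatrix}0&1\\-1&0\end{bmatrix}\quad(q\text{ even}).
$$
The matrix $A+(-1)^qA^T$ is unimodular, and the Arf invariant or the
signature vanishes. So $A$ is, up to $S$-equivalence, a Seifert matrix
of a smooth knot $K$ in $S^{2q+1}$~\cite{L1}. For $\zeta\in S^1$ let
$\sigma(\zeta)$ be the signature of $(1-\zeta)A-(-1)^q(1-\bar\zeta)A^T$.
Here and below a skew-hermitian form is first multiplied by~$\sqrt{-1}$.

For odd $q$ the determinant of this form is
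$|1-\zeta|^2(n^2|1-\zeta|^2-1)$. For even $q$, diagonalizing $\Theta$
splits it into two hermitian $2\times2$ blocks with determinants
$|1-\zeta|^2(\pm2n\operatorname{Im}\zeta-1)$. Let $\lambda^{\pm1}$ be
the roots of $n^2(t-1)^2+t$. It follows that $\sigma$ jumps by $\pm2$ at
the points of a finite set $\Sigma$ and is locally constant elsewhere.
The set $\Sigma$ consists of $\lambda^{\pm1}$ if $q$ is odd, and of
their four square roots if $q$ is even.

The capped-off Seifert manifold of $K$ is almost parallelizable and has
signature zero, so it bounds. Hence $M_K$ bounds a manifold $W_K$ over
$S^1$. With suitable orientation conventions,
\begin{equation}\label{eq:knot}
\sign_\zeta W_K-\sign W_K=\sigma(\zeta),
\end{equation}
where $\sign_\zeta$ is the signature twisted by $\zeta$; see \cite{L2}
and \cite[Section~4]{Fr}.

Let $\eta_1,\ldots,\eta_s$ be elements of $G$ which are nonzero in
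$H_1(G)$. They will be specified in Section~\ref{sec:der}. Take the
knots $K_1,\ldots,K_s$ with parameters $n_1,\ldots,n_s$ equal to twice
distinct odd primes. Denote their data by $\sigma_i$, $\Sigma_i$ and
$W_i$, and fix $\zeta_i\in\Sigma_i$. The algebraic number $\lambda$ has
nonzero valuation exactly at the primes dividing~$n$. Therefore:
\begin{equation}\label{eq:indep}
\parbox{.85\textwidth}{if $j\ne i$, no nonzero power of an element of
$\Sigma_j$ is a power of $\zeta_i$; and if $\zeta\in\Sigma_i$ and
$\zeta/\zeta_i$ is a root of unity of odd order, then $\zeta=\zeta_i$.}
\end{equation}

Represent the $\eta_i$ by curves in $E_R-S$ which form a trivial link in
$S^{2q+1}$. Replace a standardly framed neighborhood $S^1\times D^{2q}$
of the $i$-th curve by the exterior of $K_i$, matching $S^1$ with a
meridian. The ambient manifold is again $S^{2q+1}$, and $R$ becomes a
link $L$. Collapsing the knot exteriors to $S^1\times D^{2q}$ gives
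epimorphisms of $\pi_L$ onto $G_0$ and of $\pi_{L\cup S}$ onto the free
group of rank $m+k$. Thus
\begin{equation}\label{eq:L}
\parbox{.85\textwidth}{$\Pi(L)\cong G$, and $L\cup S$ is a homology
boundary link with $m+k$ components.}
\end{equation}
Glue each $W_i$ to $V$ by identifying the surgery torus
$S^1\times D^{2q}\subset M_{K_i}$ with the neighborhood of the $i$-th
curve. We obtain a manifold $W$ over $G$ with $\partial W=M_L$.

For the rest of the section, $Z$ is a topological homology cobordism
from $M_L$ to a closed manifold $M'$. Put
$$
\Gamma=\pi_1(Z)/\pi_1(Z)_\omega,\qquad G'=\pi_1(M')/\pi_1(M')_\omega.
$$
By Stallings' theorem these are finitely generated parafree groups. Both
$G$ and $G'$ are subgroups of $\Gamma$, and the inclusions induce
isomorphisms on lower central quotients. The three groups embed in their
common pro-$p$ completion $\hat\Gamma$, which is the free pro-$p$ group
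on $x_1,\ldots,x_m$.

We now define signatures modulo bounded errors. Given positive integers
$d_1,d_2,\ldots$, let $\cR$ be the quotient of
$\prod_\nu M_{d_\nu}(\C)$ by the ideal of sequences of bounded rank,
with the conjugate transpose as involution. This ring is von Neumann
regular. So all $\cR$-modules are flat, and finitely generated
submodules of projective modules are direct summands. In particular a
finite complex has finitely generated projective homology with
coefficients in $\cR$. Regular rings are used in a similar way for
$L^2$-signatures in~\cite[Section~5]{COT}.

Given a hermitian form on a finitely generated $\cR$-module, lift the
Gram matrix of a generating set to a sequence of hermitian matrices.
Their signatures define an element of the torsion-free group of integer
sequences modulo bounded sequences, which we call the signature of the
form. It is well defined. Indeed, two Gram matrices satisfy $H'=X^*HX$
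and $H=Y^*H'Y$ for some $X$ and $Y$, so the numbers of positive, or
negative, eigenvalues of their lifts differ by bounded amounts. The
signature is additive and is unchanged by pulling back along a
surjection. A nonsingular form on a projective module, with a finitely
generated isotropic submodule $N$, is the sum of $N^\perp/N$ and a
hyperbolic form. It therefore has the same signature as its restriction
to~$N^\perp$.

For a compact oriented $(2q+2)$-manifold $X$ and a homomorphism $\alpha$
from its fundamental group to the unitary group $U(\cR)$, let
$\sign_\alpha X$ be the signature of the intersection form on
$H_{q+1}(X;\cR)$. The usual properties follow from the last remark and
Poincar\'e duality. If $(X,\alpha)$ is a boundary, the kernel of the
inclusion is its own annihilator, so $\sign_\alpha X=0$. If $X$ is
closed and is cut along $M$ into $X_1$ and $X_2$, then the annihilator
of the image of $H_{q+1}(M;\cR)$ is the image of
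$H_{q+1}(X_1\sqcup X_2;\cR)$. Hence
$\sign_\alpha X=\sign_\alpha X_1+\sign_\alpha X_2$. Finally, if $\alpha$
lifts to a sequence of unitary representations, then by flatness
$\sign_\alpha X$ is represented by their ordinary twisted signatures.

Fix an epimorphism $\cF\to\Gamma$ from a finitely generated free group,
and fix lifts of the $\eta_i$, denoted by the same letters. Call
$\alpha\colon\Gamma\to U(\cR)$ \emph{admissible} if it is represented by
a sequence of unitary representations $\alpha_\nu$ of $\cF$ whose images
are finite $p$-groups. For a unitary representation $\gamma$ of $\cF$
put
$$
\tau(\gamma)=\sum_{i=1}^s\ \sum_{\zeta}\sigma_i(\zeta),
$$
where $\zeta$ runs over the eigenvalues of $\gamma(\eta_i)$ with
multiplicity.

\begin{lem}\label{lem:bounded}
If $\alpha,\alpha'\colon\Gamma\to U(\cR)$ are admissible and agree on
$G'$, then the sequence $\tau(\alpha_\nu)-\tau(\alpha'_\nu)$ is bounded.
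\end{lem}

\begin{proof}
Let $C$ be a finite free $\Z[\Gamma]$-complex such that
$\Z\otimes_\Gamma C$ is acyclic. We claim that $\cR\otimes_\alpha C$ is
acyclic. Lift a chain contraction of $\Z\otimes_\Gamma C$ to a map $h$
on $C$. The matrices of $\partial h+h\partial$ lift to matrices over
$\Z[\cF]$ whose augmentation is the identity. For a finite $p$-group
$P$, such a matrix is invertible over $\F_p[P]$, where the augmentation
ideal is nilpotent, and hence over $\Q[P]$. So it is invertible under
each $\alpha_\nu$. Thus $\cR\otimes_\alpha C$ has a null-homotopic
automorphism, and the claim follows.

Applying the claim to $(Z,M_L)$ gives $\sign_\alpha Z=0$. Applying it to
$(V,\bigvee^mS^1)$ gives $H_{q+1}(V;\cR)=0$. The gluing region of $W_i$
is a homotopy retract of $W_i$, so the Mayer--Vietoris sequence shows
that the intersection form of $W$ is the orthogonal sum of those of
the~$W_i$. The coefficient system of $W_i$ factors through $\Z$, and so
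lifts to the representations given by the matrices $\alpha_\nu(\eta_i)$.
By \eqref{eq:knot}, $\sign_\alpha W$ is represented by
$\tau(\alpha_\nu)+d_\nu\sum_i\sign W_i$. The same holds for~$\alpha'$.

By \eqref{eq:parafree}, $BG'$ and $B\Gamma$ receive homology
equivalences from $\bigvee^mS^1$. In particular
$\Omega_*(BG')\to\Omega_*(B\Z^m)$ is injective. Since $M'$ bounds
$W\cup Z$ over $\Z^m$, it bounds a manifold $W'$ over $G'$. The
hypothesis gives $\sign_\alpha W'=\sign_{\alpha'}W'$. Form the closed
manifold $Y=W\cup Z\cup W'$ over $\Gamma$. We have
$\Omega_{2q+2}(B\Gamma)\cong\Omega_{2q+2}\oplus(\Omega_{2q+1})^m$, and
$\Omega_{2q+1}$ is torsion. So a multiple of $Y$ is bordant to a
manifold with constant map to $B\Gamma$, whence
$\sign_\alpha Y=\sign_{\alpha'}Y$. By additivity
$\sign_\alpha W=\sign_{\alpha'}W$.
\end{proof}

Pairs to which the lemma applies come from derivations. Let
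$\Lambda=\Q\otimes\Z_p[[\hat\Gamma]]$, viewed as the ring of bounded
$\Q_p$-valued measures on $\hat\Gamma$. The measures of finite support
form the abstract group ring $\Lambda_0=\Q_p[\hat\Gamma]$. Put
$$
\cQ=\Lambda/\Lambda_0,
$$
which is a $\Lambda_0$-bimodule. A derivation is a map $\beta$ with
$\beta(gh)=\beta(g)+g\beta(h)$.

\begin{thm}\label{thm:derivation}
If a derivation $\beta\colon\Gamma\to\cQ$ vanishes on $G'$, then
$\beta(\eta_i)\in(\eta_i-1)\cQ$ for every~$i$.
\end{thm}

\begin{proof}
Lift $\beta$ to a derivation $\tilde\beta\colon\cF\to\Lambda$. Write
$\hat\Gamma$ as the inverse limit of a sequence of finite quotients
$P_\nu$, and put $d_\nu=|P_\nu|$. Fix $i$ and let $\eta=\eta_i$. Choose
a homomorphism $\phi\colon\Gamma\to\Z$ with $\phi(\eta)>0$, and
$z_0\in S^1$ with $z_0^{\phi(\eta)}=\zeta_i$.

Fix $\nu$ for the moment. For $g\in\cF$ and $v\in P_\nu$, let $b_g(v)$
be the coefficient of $v$ in the image of $\tilde\beta(g)$ in
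$\Q_p[P_\nu]$. Then $b_{gh}(v)=b_g(v)+b_h(g^{-1}v)$. So these numbers
generate a finitely generated free abelian group $N\subset\Q_p$. For
$z\in S^1$ and a character $\chi\colon N\to S^1$, the formula
$$
\gamma_{z,\chi}(g)\,e_v=z^{\phi(g)}\chi\bigl(b_g(gv)\bigr)\,e_{gv}
$$
defines a unitary representation of $\cF$ on the space with orthonormal
basis $\{e_v\}$. Its image is a finite $p$-group if $z$ and $\chi$ have
$p$-power order.

Let $\ell$ be the order of $\eta$ in $P_\nu$. For a coset
$O=\langle\eta\rangle v$ put $b(O)=\sum_{v'\in O}b_\eta(v')$, and let
$c_\nu$ be the number of cosets with $b(O)\ne0$. On the subspace
corresponding to $O$, the eigenvalues of $\gamma_{z,\chi}(\eta)$ are the
$\ell$-th roots of $z^{\ell\phi(\eta)}\chi(b(O))$.

The eigenvalues of $\gamma_{z_0,1}(\eta_j)$ are products of
$z_0^{\phi(\eta_j)}$ with roots of unity of $p$-power order. By
\eqref{eq:indep}, such an eigenvalue lies in $\Sigma_j$ only if $j=i$
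and it equals $\zeta_i$. This eigenvalue occurs once for each~$O$.
Choose an injective homomorphism $u\colon N\to\R$ such that $u(b(O))>0$
for at least $c_\nu/2$ cosets. For small $t>0$ put
$$
z=z_0\exp(-\sqrt{-1}\,t^2),\qquad \chi=\exp(\sqrt{-1}\,tu).
$$
The eigenvalues near $\zeta_i$ of $\gamma_{z,1}(\eta)$ and
$\gamma_{z,\chi}(\eta)$ which belong to $O$ are
$$
\zeta_i\exp\bigl(-\sqrt{-1}\,t^2\phi(\eta)\bigr)
\quad\text{and}\quad
\zeta_i\exp\bigl(\sqrt{-1}\,(tu(b(O))/\ell-t^2\phi(\eta))\bigr).
$$
They lie on opposite sides of $\zeta_i$ exactly when $u(b(O))>0$, and
then the second is on the counterclockwise side. All the other
eigenvalues stay in intervals on which the relevant $\sigma_j$ is
constant. Therefore
\begin{equation}\label{eq:signal}
|\tau(\gamma_{z,\chi})-\tau(\gamma_{z,1})|\ge c_\nu/2.
\end{equation}
No eigenvalue is now at a jump, so \eqref{eq:signal} persists under a
small change of $z$ and $\chi$. We may thus take both to have $p$-power
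order. Put $\alpha_\nu=\gamma_{z,\chi}$ and $\alpha'_\nu=\gamma_{z,1}$.

Now let $\nu$ vary. If $g\in\cF$ maps into $G'$, then $\tilde\beta(g)$
has finite support, and so $\alpha_\nu(g)-\alpha'_\nu(g)$ has bounded
rank. This applies in particular to $g\in\Ker(\cF\to\Gamma)$, for which
$\alpha'_\nu(g)=1$. Hence the two sequences define admissible
homomorphisms on $\Gamma$ which agree on $G'$. By
Lemma~\ref{lem:bounded} and \eqref{eq:signal}, the sequence $c_\nu$ is
bounded.

It follows that the push-forward of $\tilde\beta(\eta)$ to
$\overline{\langle\eta\rangle}\backslash\hat\Gamma
=\varprojlim\langle\eta\rangle\backslash P_\nu$ has finite support. The
kernel of the push-forward is $(\eta-1)\Lambda$, as one sees at each
finite level and then by compactness of $\Z_p[[\hat\Gamma]]$. Thus
$\tilde\beta(\eta)\in\Lambda_0+(\eta-1)\Lambda$.
\end{proof}

\section{Derivations of parafree groups}\label{sec:der}

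In this section we choose the elements $\eta_i$ and show that
Theorem~\ref{thm:derivation} then forces a conjugate of $G$ to lie
in~$G'$. Standard facts on pro-$p$ groups can be found in~\cite{RZ}.

For a closed subgroup $K$ of $\hat\Gamma$, let $\cQ_K\subset\cQ$ be the
image of the measures supported on finitely many cosets $Kg$. Then
$\cQ_{\{1\}}=0$ and $g\cQ_K=\cQ_{gKg^{-1}}$. We write $\cQ_u$ and
$\cQ_{u,v}$ when $K$ is the closed subgroup generated by $u$, or by $u$
and~$v$.

\begin{lem}\label{lem:support}
Let $K$, $K'$, $K''$ be closed subgroups of $\hat\Gamma$.
\begin{enumerate}
\item $\cQ_K\cap\cQ_{K'}=\cQ_{K\cap K'}$ and
$\cQ_K\cap(\cQ_{K'}+\cQ_{K''})=\cQ_{K\cap K'}+\cQ_{K\cap K''}$.
\item If $K$ is the free pro-$p$ group on $a_1,\ldots,a_n$, and
$\sum(a_i-1)\mu_i=0$ in $\cQ$, then every $\mu_i$ lies in $\cQ_K$. In
particular, an element of $\cQ$ fixed by $u\ne1$ lies in $\cQ_u$.
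\end{enumerate}
\end{lem}

\begin{proof}
The intersection $Kg\cap K'g'$ is empty or a coset of $K\cap K'$. A
measure supported on the union of two closed sets is a sum of measures
supported on each, because a surjection of profinite sets induces a
surjection on measures. This proves~(1).

For (2), a continuous section identifies the left $K$-space $\hat\Gamma$
with $K\times Y$, where $Y=K\backslash\hat\Gamma$. Lift the $\mu_i$ to
$\Lambda$. The support of $\sum(a_i-1)\mu_i$ projects to a finite set
$Y_0\subset Y$. For an open and closed set $Y'$ disjoint from $Y_0$,
restrict the $\mu_i$ to $K\times Y'$ and push them forward to $K$. The
resulting elements $\mu_i'$ of $\Q\otimes\Z_p[[K]]$ satisfy
$\sum(a_i-1)\mu_i'=0$. Since $\Z_p[[K]]$ is the ring of noncommutative
power series in the $a_i-1$, they all vanish. As $Y'$ is arbitrary,
$\mu_i$ is supported on $K\times Y_0$.
\end{proof}

Put $a=x_2x_1^{-1}$ and $b=x_1^2ax_1^{-2}$. Let $g$ be one of the
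generators $x_i$, $z_j$ in \eqref{eq:pres}, and put $a'=gag^{-1}$ and
$b'=gbg^{-1}$. The kernel $U$ of the homomorphism $\hat\Gamma\to\Z/5$
sending all $x_i$ to $1$ is a free pro-$p$ group. The elements
$x_1^iax_1^{-i}$, $0\le i\le4$, belong to a Schreier basis of $U$. Since
$g\in Ux_1$, the elements $a,a',b,b'$ agree in the abelianization of $U$
with those for $i=0,1,2,3$. Hence $a,a',b,b'$ are part of a basis
of~$U$.

Let $\cT\subset G$ consist of these four elements and all products of
two distinct ones among them, for all the generators $g$. The set $\cT$
is finite and depends only on the presentation \eqref{eq:pres}. Its
elements are nonzero in $H_1(G)$. \emph{From now on
$\{\eta_1,\ldots,\eta_s\}=\cT$.}

\begin{lem}\label{lem:inner}
If a derivation $\beta\colon G\to\cQ$ satisfies
$\beta(\eta)\in(\eta-1)\cQ$ for all $\eta\in\cT$, then the affine action
$g*\xi=g\xi+\beta(g)$ of $G$ on $\cQ$ has a fixed point.
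\end{lem}

\begin{proof}
By hypothesis each $u\in\cT$ has a fixed point $\xi_u$. By
Lemma~\ref{lem:support}(2), the set $\ell_u=\xi_u+\cQ_u$ does not depend
on the choice of $\xi_u$. Consequently $g*\ell_u=\ell_{gug^{-1}}$.

Fix a generator $g$, and let $u,v$ be two of the elements $a,b,a',b'$.
Since $(uv)*\xi_v=u*\xi_v$, we have
$$
(uv-1)(\xi_v-\xi_{uv})=(uv)*\xi_v-\xi_v=u*\xi_v-\xi_v
=(u-1)(\xi_v-\xi_u).
$$
The elements $u$ and $uv$ form a basis of the closed subgroup generated
by $u$ and $v$. So Lemma~\ref{lem:support}(2) gives
$\xi_v-\xi_u\in\cQ_{u,v}$.

Closed subgroups generated by subsets of a basis intersect in the
subgroup generated by the common elements, as one sees by applying
retractions. Therefore, for $w=a'$ or $b'$,
$$
\xi_b-\xi_a\in\cQ_{a,b}\cap(\cQ_{a,w}+\cQ_{b,w})=\cQ_a+\cQ_b.
$$
As $\cQ_a\cap\cQ_b=0$, the sets $\ell_a$ and $\ell_b$ meet in exactly
one point $\xi$, which does not depend on~$g$. Moreover
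$$
\xi-\xi_w\in\cQ_{a,w}\cap\cQ_{b,w}=\cQ_w.
$$
Thus $\xi\in\ell_{a'}\cap\ell_{b'}$. This intersection is
$g*(\ell_a\cap\ell_b)=\{g*\xi\}$. So $\xi$ is fixed by every generator.
\end{proof}

We need enough derivations which vanish on $G'$. They are supplied by
the second result that we take from~\cite{IIKM}. For a subgroup $H$ of
$\Gamma$ put
$$
T(\Gamma,H)=\Ker\bigl(\Z[\Gamma/H]\to\Z\bigr),
$$
and write $I(\Gamma)$ for the augmentation ideal of $\Z[\Gamma]$.
Suppose that $H\le\Gamma$ are finitely generated subgroups of the
pronilpotent completion of a free group, and let $D$ be the Linnell
division ring of $\F_2[\Gamma]$. Proposition~3.3 of \cite{IIKM} states
that if
\begin{equation}\label{eq:linnell}
D\otimes_{H}I(H)\longrightarrow D\otimes_{\Gamma}I(\Gamma)
\end{equation}
is an isomorphism, then $T(\Gamma,H)$ has projective dimension at most
one over $\Z[\Gamma]$. We use it in the following form.

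\begin{lem}\label{lem:square}
Let $H\le\Gamma$ be any finitely generated parafree groups such that
$H_1(H)\to H_1(\Gamma)$ is an isomorphism. Then there is an exact
sequence
$$
0\longrightarrow\Z[\Gamma]^n\xrightarrow{\ \Phi\ }\Z[\Gamma]^n
\longrightarrow T(\Gamma,H)\longrightarrow0,
$$
where $\Phi$ is a square matrix, acting on the right, whose augmentation
is invertible over~$\Z$.
\end{lem}

\begin{proof}
The group $\Gamma$ embeds in its pronilpotent completion, which is that
of a free group. By \eqref{eq:parafree} we may take $(B\Gamma,BH)$ to be
a finite pair with one vertex. Its chain complex $C$ over $\Z[\Gamma]$
is, after a shift of degrees, a finite free resolution of
$T=T(\Gamma,H)$. Again by \eqref{eq:parafree}, $\Z\otimes_\Gamma C$ is
acyclic.

Since $\Gamma$ is residually torsion-free nilpotent, $D$ is the
universal division ring of fractions of $\F_2[\Gamma]$~\cite{Ja}. So the
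rank of a matrix over $D$ is at least the rank of its augmentation over
$\F_2$, and $D\otimes_\Gamma C$ is acyclic. The exact sequence
\begin{equation}\label{eq:aug}
0\longrightarrow\Z[\Gamma]\otimes_HI(H)\longrightarrow I(\Gamma)
\longrightarrow T\longrightarrow0
\end{equation}
now shows that \eqref{eq:linnell} is an isomorphism. Hence the kernel of
$C_1\to T$ is projective. It has a finite free resolution, so it is
stably free, and after stabilizing we obtain a finite free resolution of
$T$ of length one. This resolution, like $C$, becomes acyclic over~$\Z$.
\end{proof}

We return to the groups $G,G'\le\Gamma$ of Section~\ref{sec:sig}.

\begin{thm}\label{thm:conjugate}
There is an element $h\in\hat\Gamma$ with $h^{-1}Gh\subset G'$.
Moreover, elements of $G'$ which are conjugate in $\hat\Gamma$ are
conjugate in~$G'$.
\end{thm}

\begin{proof}
Let $\Phi$ be given by Lemma~\ref{lem:square} for $H=G'$. Since
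$\Lambda_0$ is flat over $\Z[\Gamma]$,
$$
\hat T:=\Ker\bigl(\Q_p[\hat\Gamma/G']\to\Q_p\bigr)
\cong\Lambda_0^n/\Lambda_0^n\Phi.
$$
The ring $\Z_p[[\hat\Gamma]]$ is local, so $\Phi$ is invertible over
$\Lambda$. Right multiplication by $\Phi^{-1}$ gives an isomorphism of
left modules
\begin{equation}\label{eq:embed}
\hat T\cong\{\mu\in\cQ^n\mid\mu\Phi=0\}.
\end{equation}
We identify the two sides. Then $\beta(g)=gG'-G'$ is a derivation
$\Gamma\to\cQ^n$ which vanishes on $G'$. Apply
Theorem~\ref{thm:derivation} and Lemma~\ref{lem:inner} to its
coordinates. We obtain $\xi\in\cQ^n$ with $g\xi+\beta(g)=\xi$ for all
$g\in G$.

By Lemma~\ref{lem:support}, no nonzero element of $\cQ$ is fixed by both
$a^e$ and $b^e$, for any $e\ge1$. Since $\beta(g)\Phi=0$, the element
$\xi\Phi$ is $G$-invariant, and so it is zero. Thus $\xi\in\hat T$, and
$G'+\xi$ is a nonzero $G$-invariant element of $\Q_p[\hat\Gamma/G']$.
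Its support is a finite $G$-set, which is fixed pointwise by $a^e$ and
$b^e$ for some $e\ge1$. The difference of two cosets in the support is
an element of $\hat T$ fixed by $a^e$ and $b^e$, and hence is zero. So
the support is a single coset $hG'$, and $h^{-1}Gh\subset G'$.

For the second assertion let $1\ne u\in G'$, and regard
$K=\overline{\langle u\rangle}\cong\Z_p$ as a discrete group. The matrix
$\Phi$ acts injectively on $\Q_p[K\backslash\hat\Gamma]^n$, because this
is contained in a right $\Lambda$-module of measures. This says that
$H_1(K;\hat T)=0$. Hence
$$
H_1\bigl(K;\Q_p[\hat\Gamma/G']\bigr)\longrightarrow H_1(K;\Q_p)
$$
is injective. By Shapiro's lemma its domain is the sum, over the
$K$-orbits in $\hat\Gamma/G'$, of the first homology groups of the
stabilizers. If $u$ fixed cosets in two different orbits, the difference
of the two classes of $u$ would be a nonzero element of the kernel. So
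$f^{-1}uf\in G'$ with $f\in\hat\Gamma$ implies $f\in KG'$. As $K$
centralizes $u$, the element $f^{-1}uf$ is then conjugate to $u$
in~$G'$.
\end{proof}

\section{Application to link concordance}\label{sec:app}

\subsection*{The groups in a concordance class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a presentation \eqref{eq:pres} for $G$, and let $L$ be the link
constructed from it and the set $\cT$. By \eqref{eq:L},
$\Pi(L)\cong G$.

Suppose that $L'$ is concordant to $L$. Surgery along the concordance
gives a homology cobordism $Z$ from $M_L$ to $M'=M_{L'}$, in which
corresponding meridians are freely homotopic. The link exteriors are
homology cobordant as well, so $\pi_{L'}$ has the lower central
quotients of $F$. Hence the surjection $\pi_{L'}\to\pi_1(M')$ identifies
$\Pi(L')$ with $G'$. By Theorem~\ref{thm:conjugate},
$g\mapsto h^{-1}gh$ maps $G$ into $G'$. The image of $x_i$ is conjugate
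in $\hat\Gamma$, and therefore in $G'$, to the $i$-th meridian of $L'$.
Thus $G\preceq\Pi(L')$.

Conversely suppose $G\preceq H$. Apply Lemma~\ref{lem:ribbon} to the
composite $\pi_L\to G\to H$. We obtain a link $L'$ concordant to $L$ and
an epimorphism $\pi_{L'}\to H$ taking meridians to the marking. It
induces isomorphisms on lower central quotients, so $\Pi(L')\cong H$.

Finally, replace every $K_i$ by the connected sum of $e\ge1$ copies of
itself. This multiplies the $\sigma_i$ by $e$ and affects nothing else
in the proof. For a character $\gamma$ of $H_1(M_L)$ of $p$-power order,
the computation in Lemma~\ref{lem:bounded} gives
$\tau(\gamma)=\sign_\gamma W-\sign W$. This is Levine's
$\rho$-invariant, which is a concordance invariant~\cite{L2}. (The
invariance holds topologically, since the reduced bordism groups of a
finite group are torsion.) It is nonzero for some such $\gamma$, because
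by \eqref{eq:indep} the function $z\mapsto\tau(z^\phi)$ jumps at the
point $z_0$ used in Theorem~\ref{thm:derivation}. So different values of
$e$ give non-concordant links.
\end{proof}

The second paragraph of this proof applies to any homology cobordism, as
far as the inclusion $h^{-1}Gh\subset G'$. Thus $G$ embeds in
$\pi_1(M')/\pi_1(M')_\omega$ for every closed manifold $M'$ homology
cobordant to~$M_L$.

\subsection*{Patterns of homology boundary links}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
By Stallings' theorem, an epimorphism from the group of an $m$-component
link $L'$ onto $F$ has kernel $(\pi_{L'})_\omega$. So $L'$ admits the
pattern $r'$ if and only if $\Pi(L')\cong(F,r')$. Apply
Theorem~\ref{thm:main} with $G=(F,r)$ and $H=(F,r')$.
\end{proof}

Write $r\preceq r'$ for $(F,r)\preceq(F,r')$. By Lemma~\ref{lem:ribbon},
if $r\preceq r'$ then \emph{every} smooth homology boundary link with
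pattern $r$ is concordant to one with pattern $r'$.
Theorem~\ref{thm:pattern} shows that this fails whenever
$r\not\preceq r'$.

Call two patterns \emph{equivalent} if the marked groups are isomorphic.
Let $|r|$ be the least total cyclic word length of a pattern equivalent
to $r$. We claim that $r\preceq r'$ implies $|r|\le|r'|$. Take $r'$ of
least length in its class, and let $\psi$ be an endomorphism taking $r$
to $r'$ up to conjugacy. It is injective. In the covering of the wedge
of circles that corresponds to $\psi(F)$, the cyclically reduced word
$r'_i$ lifts to a loop representing the conjugacy class of $\psi(r_i)$.
Collapsing a maximal tree gives a basis of $\psi(F)$ in which these
loops have total length at most $|r'|$. This proves the claim.

Only finitely many classes of patterns have length below a given bound.
On the other hand there are infinitely many classes. For example, the
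patterns
$$
(x_1,\ x_2^nx_1x_2^{1-n}x_1^{-1},\ x_3,\ldots,x_m),\qquad n\ge1,
$$
are inequivalent, since killing the last $m-1$ entries gives a group
with Alexander polynomial $n-(n-1)t$. Hence, for a finite collection of
patterns and all but finitely many classes $r$, the links of
Theorem~\ref{thm:pattern} are not concordant to any link admitting a
pattern in the collection.

\subsection*{Sublinks of homology boundary links}
Let $J$ be a group with an identification $H_1(J)=\Z^m$. Its Alexander
module is $\cA(J)=\Z[\Z^m]\otimes_JI(J)$. It is generated by the
elements $dg=1\otimes(g-1)$, which satisfy $d(gh)=dg+g\,dh$. Denote the
variables of $\Z[\Z^m]$ by $t_1,\ldots,t_m$. Let $\Q_*$ be the field
$\Q$ on which $t_1$ acts as $2$, $t_2$ as $-1$, and the other $t_i$
as~$1$. Put
$$
\delta(J)=\dim_\Q\Q_*\otimes_JI(J)
=\dim_\Q\Q_*\otimes_{\Z[\Z^m]}\cA(J).
$$
Any generating set of $J$ has at least $\delta(J)$ elements.

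\begin{lem}\label{lem:monotone}
If $G\preceq H$ are marked parafree groups, then
$\delta(G)\le\delta(H)$.
\end{lem}

\begin{proof}
Let $T=T(H,G)$. From \eqref{eq:aug} we obtain an exact sequence
$$
\Tor_1^{\Z[H]}(\Q_*,T)\to\Q_*\otimes_GI(G)\to\Q_*\otimes_HI(H)
\to\Q_*\otimes_HT\to0.
$$
By Lemma~\ref{lem:square} the outer terms are the kernel and cokernel of
a square matrix over $\Q$. So they have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublink}]
In \eqref{eq:pres} take the relations
$$
z_j=w_jx_1w_j^{-1},\qquad w_j=x_2^{2j-1}z_jx_1^{-1}x_2,\qquad
j=1,\ldots,k.
$$
Put
$$
f_j=1-(1-t_1)t_2^{2j-1},\qquad h_j=1+t_2+\cdots+t_2^{2j-1},\qquad
y_j=dz_j-dx_1.
$$
We have $dw_j=h_j\,dx_2+t_2^{2j-1}y_j$, and the $j$-th relation gives
$dz_j=(1-t_1)\,dw_j+t_2^{2j}\,dx_1$. So $\cA(G_0)$ is generated by
$dx_1,\ldots,dx_m,y_1,\ldots,y_k$, subject to the relations
$$
f_jy_j=h_j\kappa\quad(1\le j\le k),\qquad\text{where }
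\kappa=(1-t_1)\,dx_2-(1-t_2)\,dx_1.
$$
Both $f_j$ and $h_j$ vanish at $(t_1,t_2)=(2,-1)$. Hence
$\delta(G_0)=m+k$.

The $f_j$ are pairwise non-associate prime elements of $\Z[\Z^m]$, and
$f_j$ does not divide $h_j\kappa$. It follows that the $k$ relations
stay linearly independent modulo every prime element. Therefore
$\cA(G_0)$ is torsion-free. Let $\mathfrak m$ be the augmentation ideal
of $\Z[\Z^m]$. If $g$ lies in the $n$-th lower central subgroup of
$G_0$, then $dg\in\mathfrak m^{n-1}\cA(G_0)$. By Krull's intersection
theorem, $dg=0$ for $g\in(G_0)_\omega$. Thus $\cA(G)=\cA(G_0)$ and
$\delta(G)=m+k$.

Let $L$ be any of the links constructed from this presentation in the
proof of Theorem~\ref{thm:main}. By \eqref{eq:L} it is a sublink of a
homology boundary link with $m+k$ components. Suppose that $L$ is
concordant to a sublink $L'$ of a homology boundary link with $m+k'$
components and pattern $r$. Killing the meridians of the last $k'$
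components gives an epimorphism of $\pi_{L'}$ onto the group $J$ with
$m+k'$ generators and relators $r_{m+1},\ldots,r_{m+k'}$. The entries of
$r$ form a basis of the first homology of the free group. So
$H_1(J)=\Z^m$ and $H_2(J)=0$. By Stallings' theorem
$\Pi(L')\cong J/J_\omega$, and this group is generated by $m+k'$
elements. Theorem~\ref{thm:main} and Lemma~\ref{lem:monotone} now give
$$
m+k'\ge\delta(\Pi(L'))\ge\delta(G)=m+k. \qedhere
$$
\end{proof}

We close by explaining why \cite{IIKM} is not needed when $G'$ is free.
Let $\Phi$ be the column with entries $g_j-1$, for a basis
$g_1,\ldots,g_m$ of $G'$. Right multiplication by $\Phi$ maps
$\Lambda^m$ isomorphically onto the augmentation ideal of $\Lambda$, and
this gives \eqref{eq:embed} directly. The derivation $\beta$ lifts to
the Fox derivative $\Gamma\to\Lambda^m$. With this lift, the
$\alpha_\nu$ in the proof of Theorem~\ref{thm:derivation} are
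representations of $\Gamma$ itself with finite image. In
Lemma~\ref{lem:bounded} we then have
$\sign_{\alpha_\nu}Y=d_\nu\sign Y$, with no information on the homology
of $\Gamma$. The second assertion of Theorem~\ref{thm:conjugate} becomes
the conjugacy $p$-separability of free groups~\cite[Theorem~3.2]{Pa}.
This proves Theorem~\ref{thm:pattern}. It also proves
Theorem~\ref{thm:sublink} for $k=1$: if $G\preceq G'$ with $G'$ free,
then $G$ is free of rank $m$, and $\delta(G)=m$.

\end{document}
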